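\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}
\title*{Classification of integrable bosonic networks and superintegrable bosonic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{The uniform bosonic star with $p$ outer sites is known to have $2p-1$ independent conserved operators. We allow arbitrary hopping, arbitrary on-site energies and any number of central sites, and prove that the network is integrable if and only if a single matrix equation holds. For stars we then determine {\it all} conserved operators that are polynomial in the boson operators. This classifies the superintegrable stars, shows that the count $2p-1$ is exact, and proves that every tilt destroys the integrability of the dipolar triple well.}

\section{Introduction}
\label{sec:1}
Bosons that tunnel between two sets of sites, and interact through the population imbalance of those sets, give rise to many integrable models. Those on complete bipartite graphs were constructed in \cite{ytfl17} and found to be superintegrable in \cite{bfil24}. For the star with $p$ outer sites, Foerster and Links \cite{fl25} exhibited $2p-1$ independent conserved operators and two Bethe Ansatz solutions. Integrability has also been established for weighted, symmetric bipartite graphs \cite{illw25,l21} and for a rotating four-site star \cite{y26}.

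These results are constructions. They do not show that the known conserved operators are the only ones, or that other couplings fail to be integrable. For the tilted triple well \cite{wytlf18} the evidence of non-integrability is numerical \cite{c24,wcfs22}. Rigorous obstructions are available for some related systems, such as a classical $su(3)$ Hamiltonian \cite{sk09} and local charges in bosonic chains \cite{ss26}, but we know of none for these networks.

Here we obtain conditions that are necessary as well as sufficient. The models and the two main theorems are stated in Sect.~\ref{sec:2}. The integrable networks are classified in Sect.~\ref{sec:3}, and the conserved operators of the stars are determined in Sect.~\ref{sec:4}. The Bethe Ansatz solution for the integrable stars is recorded in Sect.~\ref{sec:5}, and applications follow in Sect.~\ref{sec:6}.

\section{The models}
\label{sec:2}
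Take canonical boson operators $a_1,\dots,a_p$ and $b_1,\dots,b_q$, with total number operators $N_a$ and $N_b$. Put $n=p+q$ and $N=N_a+N_b$. We study
\begin{align}
H=U(N_a-N_b)^2+\sum_{j,k}A_{jk}a_j^\dagger a_k+\sum_{j,k}B_{jk}b_j^\dagger b_k
-\sum_{j,k}\big(J_{jk}a_j^\dagger b_k+\overline{J_{jk}}\,b_k^\dagger a_j\big),
\label{ham}
\end{align}
where $U\neq0$ is real, $A$ and $B$ are Hermitian, and $J$ is any complex $p\times q$ matrix. The model of \cite{fl25} has $q=1$, $A=0$, $B=0$ and all entries of $J$ equal.

A {\it conserved operator} is a polynomial in the creation and annihilation operators that commutes with $H$. It may have any degree and need not commute with $N$. Operators $X_1,\dots,X_k$ are {\it independent} if the ordered monomials $X_1^{i_1}\cdots X_k^{i_k}$ are linearly independent. Let $\nu$ be the largest number of independent conserved operators. We call $H$ {\it integrable} if it has $n$ independent, mutually commuting conserved operators, and {\it superintegrable} if in addition $\nu>n$.

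\begin{theorem}\label{th1}
The Hamiltonian (\ref{ham}) is integrable if and only if
\begin{align}
AJ-JB=\mu J\quad\text{for some }\mu\in\mathbb R. \label{crit}
\end{align}
\end{theorem}

A {\it star} is a network with $q=1$, $p\geq2$ and $J\neq0$. Let $d$ be the dimension of the span of the vectors $J,AJ,A^2J,\dots$. Orthonormalising them defines modes $c_1,\dots,c_d$, which together with $c_0=b_1$ we call {\it bright}. Diagonalising $A$ on the orthogonal complement defines {\it dark} modes $c_{d+1},\dots,c_p$. With $N_j=c_j^\dagger c_j$ and a suitable choice of signs,
\begin{align}
H=U(N-2N_0)^2+\sum_{j=0}^p\omega_jN_j-\sum_{j=0}^{d-1}g_j(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j),\qquad g_j>0. \label{chain}
\end{align}
For $\gamma=(\gamma_{d+1},\dots,\gamma_p)\in\mathbb Z^{p-d}$ define
\begin{align*}
D_\gamma=\prod_{\gamma_k>0}(c_k^\dagger)^{\gamma_k}\prod_{\gamma_k<0}c_k^{-\gamma_k},\qquad
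\Lambda=\Big\{\gamma:\ \sum_{k>d}\gamma_k=0,\ \sum_{k>d}\omega_k\gamma_k=0\Big\}.
\end{align*}

\begin{theorem}\label{th2}
The algebra of conserved operators of a star is
\begin{align}
\bigoplus_{\gamma\in\Lambda}D_\gamma\,\mathcal A,\qquad \mathcal A=\mathbb C[H,N,N_{d+1},\dots,N_p], \label{comm}
\end{align}
and $\nu=2+p-d+{\rm rank}\,\Lambda$. The star is integrable if and only if $d=1$. It is superintegrable if and only if $d=1$ and $\Lambda\neq0$.
\end{theorem}

\section{Integrability}
\label{sec:3}
To prove necessity we assign degrees to the modes so that the leading part of $H$ becomes a fixed classical Hamiltonian, which we show is not integrable. Passing to a weighted homogeneous part is a familiar device in classical mechanics \cite{y83}. Lemma~\ref{lem1} is a standard growth argument, and plays the role of Ziglin's lemma \cite{z82}.

\subsection{Symbols}
Let $c_0,\dots,c_{n-1}$ be modes obtained by separate unitary transformations of the $a_j$ and of the $b_k$. Set $s_j=-1$ for modes of type $a$ and $s_j=1$ for modes of type $b$. Given real weights $w_j$, put
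\begin{align*}
\deg c_j=\tfrac12+w_j,\qquad \deg c_j^\dagger=\tfrac12-w_j .
\end{align*}
The {\it symbol} $\sigma(X)$ of an operator $X\neq0$ is the part of highest degree in its normally ordered form, with $c_j,c_j^\dagger$ replaced by commuting variables $\xi_j,\eta_j$. Each contraction lowers the degree by one. Hence $\sigma(XX')=\sigma(X)\sigma(X')$, and $[X,X']$ has degree at most $\deg X+\deg X'-1$. Its part of that degree is the Poisson bracket $\{\sigma(X),\sigma(X')\}$, where $\{\xi_j,\eta_k\}=\delta_{jk}$.

Order the normally ordered monomials by degree, then by number of factors, then lexicographically. Let $\lambda(X)\in\mathbb Z^{2n}$ be the exponent of the largest monomial in $X$, so that $\lambda(XX')=\lambda(X)+\lambda(X')$. Operators with linearly independent exponents $\lambda$ are therefore independent, and their symbols are algebraically independent.

\begin{lemma}\label{lem1}
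The largest number of independent elements in an algebra $\mathcal C$ of polynomial operators equals the dimension of the span of $\{\lambda(X):0\neq X\in\mathcal C\}$.
\end{lemma}
\begin{proof}
Call this dimension $\rho$. We have just seen that $\mathcal C$ contains $\rho$ independent elements. Conversely, let $X_1,\dots,X_k\in\mathcal C$ be independent. Their ordered monomials with $i_1+\dots+i_k\leq s$ span a space of dimension $\binom{s+k}{k}$. By Gaussian elimination, $\lambda$ takes that many values on this space. These values are lattice points of size $O(s)$ in a subspace of dimension $\rho$, so there are $O(s^\rho)$ of them. Thus $k\leq\rho$. \qed
\end{proof}

\subsection{The limiting classical system}
Suppose that $2\leq d\leq n-1$, $s_0=1$ and $s_1=\dots=s_d=-1$. Define
\begin{align}
\mathcal H=\frac{x^2}{2}+\sum_{j=0}^{d-1}\eta_j\xi_{j+1},\qquad x=\frac12\sum_{j=0}^{n-1}s_j\xi_j\eta_j,\qquad \mathcal M=\sum_{j=0}^d\xi_j\eta_j, \label{lim}
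\end{align}
and write $\dot F=\Delta F=\{F,\mathcal H\}$. Put $y=\eta_0^2$, and $Q_j=\xi_j\eta_0^{s_j}$, $P_j=\eta_j\eta_0^{-s_j}$ for $j\geq1$. Every rational function of the $\xi_j,\eta_j$ is a rational function of $x$, $\eta_0$ and the $Q_j,P_j$. Hamilton's equations give
\begin{align*}
&\dot x=Q_1y,\qquad \dot\eta_0=-\tfrac12x\eta_0,\qquad \dot Q_d=0,\qquad \dot P_1=-y,\\
&\dot Q_j=Q_{j+1},\qquad \dot P_{j+1}=-P_j\qquad (1\leq j<d).
\end{align*}
The functions $\mathcal H$, $\mathcal M$ and $Q_j,P_j$ for $j>d$ are first integrals. Let $\mathbb F$ be the field generated over $\mathbb C$ by these first integrals and $Q_1,\dots,Q_d$.

\begin{proposition}\label{prop}
(a) Every rational function annihilated by a power of $\Delta$ lies in $\mathbb F$.

(b) The field $\mathbb F$ does not contain $n$ algebraically independent functions in involution.
\end{proposition}
\begin{proof}
{\it Coordinates.} Set $t=Q_{d-1}/Q_d$, so that $\dot t=1$, and consider the polynomial
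\begin{align*}
f(\theta)=\sum_{j=1}^dQ_j\frac{(\theta-t)^{j-1}}{(j-1)!}.
\end{align*}
It has degree $d-1$, its coefficients are first integrals, the coefficient of $\theta^{d-2}$ is zero, and $Q_j=f^{(j-1)}(t)$. Let $\mathbb K$ be the field generated by the other $d-1$ coefficients, by $\mathcal H$ and $\mathcal M$, and by the $Q_j,P_j$ with $j>d$. Then $\mathbb K$ consists of first integrals and $\mathbb F=\mathbb K(t)$.

For $\pi\in\mathbb K[\theta]$ of degree less than $d$, put $I(\pi)=-\sum_{j=1}^d\pi^{(j-1)}(t)P_j$. Its time derivative telescopes to $\pi(t)y$. Moreover
\begin{align*}
I(f)=x-\tfrac12\mathcal M-\tfrac12\sum_{j>d}s_jQ_jP_j,\qquad I(f')=\tfrac12x^2+f(t)y-\mathcal H .
\end{align*}
Write $I_k=I(\theta^k)$ for $0\leq k\leq d-3$; there are none when $d=2$. The polynomials $f,f',1,\dots,\theta^{d-3}$ form a basis, so $P_1,\dots,P_d$ can be recovered from $I(f)$, $I(f')$ and the $I_k$. The field of all rational functions is therefore
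\begin{align}
\mathbb K(t,x,\eta_0,I_0,\dots,I_{d-3}). \label{coord}
\end{align}
Including those of $\mathbb K$ we have listed exactly $2n$ generators, so they are algebraically independent and serve as coordinates.

{\it Part (a).} It suffices to show that every rational first integral $F$ lies in $\mathbb K$, since the kernel of $\Delta^k$ then lies in $\mathbb K[t]$ by induction. In the coordinates (\ref{coord}), $\Delta$ commutes with $\eta_0\mapsto-\eta_0$. The square of an odd first integral is even, and can lie in $\mathbb K$ only if it is zero. We may thus assume that $F$ is even, so that it depends on $\eta_0$ through $y$.

Write $f=f(t)$, $\ell=f'/f$ and $\phi_k=t^k/f$. Replace $y$ and the $I_k$ by
\begin{align*}
e=\tfrac12x^2+fy,\qquad \zeta_k=I_k-\phi_kx .
\end{align*}
With $Y=e-x^2/2$ one finds $\Delta=\Delta_1+\Delta_0$, where
\begin{align*}
\Delta_1=Y\partial_x,\qquad \Delta_0=\partial_t+\ell\,Y\partial_e-x\sum_k\phi_k'\,\partial_{\zeta_k}.
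\end{align*}
We use two facts.

(i) The functions $\ell',\phi_0',\dots,\phi_{d-3}'$ are linearly independent over $\mathbb K$, and hence over $\mathbb K(e,\zeta)$. A relation among them would integrate to a relation among $f,f',1,\dots,t^{d-3}$.

(ii) Suppose $Y\partial_xG=u+xv+Yw$, where $G$ is rational, $u$ and $v$ do not depend on $x$, and $w$ is polynomial in $x$. Then $u=v=0$, because $\partial_xG$ has zero residue at both points $x=\pm\sqrt{2e}$.

Give $x$ and the $\zeta_k$ degree one, $e$ degree two, and $\mathbb K(t)$ degree zero. Then $\Delta_1$ raises the degree by one and $\Delta_0$ preserves it. Expand $F\neq0$ as a descending series $F_i+F_{i-1}+\cdots$ of homogeneous rational functions, with $F_i\neq0$. The first three orders of $\Delta F=0$ are
\begin{align*}
\Delta_1F_i=0,\qquad \Delta_1F_{i-1}=-\Delta_0F_i,\qquad \Delta_1F_{i-2}=-\Delta_0F_{i-1}.
\end{align*}
By the first equation, $F_i$ does not depend on $x$. Applying (ii) to the second gives $\partial_tF_i=0$ and $\sum_k\phi_k'\partial_{\zeta_k}F_i=0$. So $F_i\in\mathbb K(e)$ by (i), and then
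\begin{align*}
F_{i-1}=G-x\,\ell\,\partial_eF_i
\end{align*}
with $G$ independent of $x$. Applying (ii) to the third equation gives
\begin{align*}
\partial_tG=0,\qquad \ell'\,\partial_eF_i+\sum_k\phi_k'\,\partial_{\zeta_k}G=0 .
\end{align*}
By (i), $\partial_eF_i=0$. Thus the leading term of every nonzero even first integral lies in $\mathbb K$, and has degree zero. The first integral $F-F_i$ has only terms of negative degree, so it vanishes.

{\it Part (b).} The symplectic form is
\begin{align*}
\sum_{j\geq0}{\rm d}\eta_j\wedge{\rm d}\xi_j=\sum_{j\geq1}{\rm d}P_j\wedge{\rm d}Q_j-\frac{2}{\eta_0}\,{\rm d}x\wedge{\rm d}\eta_0 .
\end{align*}
In the coordinates (\ref{coord}), the vector fields $\partial_x$ and $\partial_{\eta_0}$ annihilate $\mathbb F$, which contains every $Q_j$. Their symplectic product is therefore $-2/\eta_0\neq0$. For $n$ independent functions in involution, however, the common kernel of the differentials is Lagrangian at a generic point. It cannot contain both vector fields. \qed
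\end{proof}

Part (a) transfers to operators as follows. Write ${\rm ad}_{H'}X=[H',X]$.

\begin{lemma}\label{lem2}
Let $\deg H'=2$ and $\sigma(H')=4Ux^2+\sum_{j=0}^{d-1}h_j\eta_j\xi_{j+1}$, with all $h_j\neq0$. Make a canonical rescaling $\xi_j\mapsto\rho_j\xi_j$, $\eta_j\mapsto\eta_j/\rho_j$ so that $\sigma(H')=8U\mathcal H$. If $X\neq0$ and the degrees of ${\rm ad}_{H'}^kX$, $k\geq0$, are bounded above, then $\sigma(X)\in\mathbb F$.
\end{lemma}
\begin{proof}
Otherwise $\Delta^k\sigma(X)\neq0$ for all $k$, and so $\deg{\rm ad}_{H'}^kX=\deg X+k$. \qed
\end{proof}

\subsection{Necessity of the criterion}
\begin{lemma}\label{lem3}
Let $H$ be integrable. Let $H'$ be obtained from $H$ by replacing $A,B$ with Hermitian matrices $A',B'$, and suppose that $K=H'-H$ commutes with $H$. If $v$ is an eigenvector of $B'$, then $Jv$ is zero or an eigenvector of $A'$.
\end{lemma}
\begin{proof}
Suppose not. Choose $c_0$ along $v$, $c_1$ along $Jv$, and $c_2$ along the component of $A'Jv$ orthogonal to $Jv$. Complete these to a set of modes of definite type. In $H'$ the terms $c_0^\dagger c_1$ and $c_1^\dagger c_2$ have nonzero coefficients, while $c_0^\dagger c_k$ is absent for $k\geq2$. Take
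\begin{align*}
w_0=0,\qquad w_1=1,\qquad w_2=2,\qquad w_j=\tfrac32\quad(j\geq3).
\end{align*}
Since $\deg c_j^\dagger c_k=1+w_k-w_j$, the terms $c_0^\dagger c_1$ and $c_1^\dagger c_2$ have degree two, and every other quadratic term in $H'$ has smaller degree. So Lemma~\ref{lem2} applies with $d=2$.

If $[H,X]=0$ then ${\rm ad}_{H'}^kX={\rm ad}_K^kX$. As $K$ is quadratic, ${\rm ad}_K$ does not increase the number of factors in a monomial, and the degrees of these operators are bounded. Hence every conserved operator of $H$ has its symbol in $\mathbb F$. Now apply Lemma~\ref{lem1} to the algebra generated by $n$ independent commuting conserved operators. It yields $n$ algebraically independent symbols in involution, contradicting Proposition~\ref{prop}(b). \qed
\end{proof}

Let $H$ be integrable. Call an eigenvalue $\alpha$ of $A$ and an eigenvalue $\beta$ of $B$ {\it coupled} if the block of $J$ between their eigenspaces is nonzero. A subspace whose nonzero vectors are all eigenvectors lies in one eigenspace. So Lemma~\ref{lem3} with $K=0$ shows that each $\beta$ is coupled to at most one $\alpha$. Interchanging $a$ and $b$ shows that each $\alpha$ is coupled to at most one $\beta$. Consequently the total number of bosons in the two eigenspaces of a coupled pair is conserved.

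Suppose that two coupled pairs have $\alpha_1-\beta_1\neq\alpha_2-\beta_2$. Let $K$ be $\beta_1-\beta_2$ times the number operator of the second pair. Choose $v_1,v_2$ with $Bv_i=\beta_iv_i$ and $Jv_i\neq0$. Then $v_1+v_2$ is an eigenvector of $B'$. But $Jv_1$ and $Jv_2$ are eigenvectors of $A'$ with the distinct eigenvalues $\alpha_1$ and $\alpha_2+\beta_1-\beta_2$, which contradicts Lemma~\ref{lem3}. Hence $\alpha-\beta$ has the same value $\mu$ for all coupled pairs. This is (\ref{crit}).

\subsection{Sufficiency of the criterion}
For $A=B=0$ this direction is essentially the result of \cite{illw25,l21}. The operators used below are Gaudin operators of a known type \cite{lil16,s07}. We include the verification so as to cover every solution of (\ref{crit}).

Equation (\ref{crit}) and its adjoint give $[B,J^\dagger J]=0$. Choose a common orthonormal eigenbasis, with $J^\dagger Jv_i=\epsilon_i^2v_i$. For the $m={\rm rank}\,J$ indices with $\epsilon_i>0$, the vectors $-Jv_i/\epsilon_i$ are orthonormal eigenvectors of $A$. Complete them to an eigenbasis. In the new modes, set $S_i^x+{\rm i}S_i^y=a_i^\dagger b_i$ and $S_i^z=(a_i^\dagger a_i-b_i^\dagger b_i)/2$. Then
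\begin{align*}
H=U\Big(\kappa+2\sum_{i=1}^mS_i^z\Big)^2+\sum_{i=1}^m(\mu S_i^z+2\epsilon_iS_i^x)+K_0 .
\end{align*}
Here $\kappa$ and $K_0$ are linear combinations of $n-m$ number operators, one for each pair and one for each unpaired mode. These commute with all the spins.

Group together the spins with equal $\epsilon_i$. Let $\mathbf T_1,\dots,\mathbf T_{m'}$ be the total spins of the groups, and relabel the distinct values as $\epsilon_1,\dots,\epsilon_{m'}$. In each group take the Casimir operators of the sum of the first two spins, the first three, and so on. This gives $m-m'$ operators that commute with each other and with every $\mathbf T_j$. The remaining $m'$ operators are
\begin{align*}
G_j&=\frac12(T_j^z)^2+\frac{4U\kappa+\mu}{8U}\,T_j^z+\frac{\epsilon_j}{4U}\,T_j^x+\sum_{k\neq j}\Gamma_{jk},\\
\Gamma_{jk}&=Z_{jk}T_j^zT_k^z+V_{jk}(T_j^xT_k^x+T_j^yT_k^y),\qquad
Z_{jk}=\frac{\epsilon_j^2}{\epsilon_j^2-\epsilon_k^2},\quad V_{jk}=\frac{\epsilon_j\epsilon_k}{\epsilon_j^2-\epsilon_k^2}.
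\end{align*}
Since $Z_{jk}+Z_{kj}=1$ and $V_{jk}=-V_{kj}$, we have $H=8U\sum_jG_j+U\kappa^2+K_0$.

There are three kinds of term in $[G_j,G_k]$. Those arising from the fields $\epsilon_jT_j^x$ and $\epsilon_kT_k^x$ cancel because $\epsilon_jZ_{kj}+\epsilon_kV_{jk}=0$. Those involving a third spin $\mathbf T_l$ cancel by the identity $(Z_{jk}-Z_{jl})V_{kl}=V_{jk}V_{jl}$ and its permutations. The rest add up to the commutator of $T_j^xT_k^x+T_j^yT_k^y$ with a polynomial in $T_j^z+T_k^z$, which is zero.

It remains to show that these $n$ commuting operators are independent. Take their symbols with all $w_j=0$. The number operators and Casimir operators have independent symbols, which are invariant under rotation of any one group. It therefore suffices to show that the $\sigma(G_j)$ are independent as functions of the directions of the $\mathbf T_j$, for one value, and hence for generic values, of $\kappa$ and the lengths $|\mathbf T_j|$.

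Take $\kappa=0$ and $|\mathbf T_j|=\rho^j$, and let $\rho\to0$. Then $\rho^{-1-j}\sigma(G_j)$ tends to $(T_1^z)^2/2$ for $j=1$ and to $\Gamma_{j1}$ for $j>1$, evaluated on unit vectors. These limits form a triangular system and are independent, so the same holds for small $\rho$. Theorem~\ref{th1} is proved.

\section{Superintegrability}
\label{sec:4}
We turn to Theorem~\ref{th2}. It is clear from (\ref{chain}) that the operators (\ref{comm}) are conserved. Let $M=N_0+\dots+N_d$, so that $\mathcal A=\mathbb C[H,M,N_{d+1},\dots,N_p]$. Since $M$ and the dark $N_k$ commute with $H$, every conserved operator is a sum of conserved operators $X$ satisfying
\begin{align*}
[M,X]=\delta X,\qquad [N_k,X]=\gamma_kX\quad(k>d)
\end{align*}
for integers $\delta,\gamma_k$. Such an $X\neq0$ has the form $D_\gamma R$, where $R$ is a polynomial in the bright operators and the dark $N_k$. Put $\chi=\sum_k\gamma_k$. We must show that $\gamma\in\Lambda$ and $R\in\mathcal A$.

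\subsection{The case $d\geq2$}
Take $w_j=j$ for $j\leq d$ and $w_j=0$ otherwise. Then Lemma~\ref{lem2} applies with $H'=H$. Let $\mathcal N$ denote the list of dark variables $\mathcal N_k=\xi_k\eta_k$.

\begin{lemma}\label{lem4}
Let $F\neq0$ be a polynomial in the bright variables and $\mathcal N$. Suppose that $\eta_0^{-\chi}F\in\mathbb F$, and that $F$ is multiplied by $\rho^\delta$ under the scaling $\eta_j\mapsto\rho\eta_j$, $\xi_j\mapsto\xi_j/\rho$ of all bright variables. Then $\chi+\delta\geq0$. If $\chi+\delta=0$ then $\chi\geq0$. If $\chi=\delta=0$ then $F\in\mathbb C[\mathcal H,\mathcal M,\mathcal N]$.
\end{lemma}
\begin{proof}
The element $\eta_0^{-\chi}F$ of $\mathbb F$ is invariant under the corresponding scaling of each dark mode. It is therefore a rational function $G$ of $\mathcal H,\mathcal M,\mathcal N$ and $Q_1,\dots,Q_d$. The bright scaling multiplies $Q_j=\xi_j/\eta_0$ by $\rho^{-2}$, so $G$ is homogeneous of degree $(\chi-\delta)/2$ in the $Q_j$. Thus
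\begin{align}
F=\eta_0^{(\chi+\delta)/2}\,G(\mathcal H,\mathcal M,\mathcal N;\xi_1,\dots,\xi_d). \label{FG}
\end{align}
Set $\xi_0=0$. Arbitrary values of $\mathcal H$ and $\mathcal M$ are then attained by solving the linear equations
\begin{align*}
\sum_{j=1}^d\eta_j\xi_j=\mathcal M,\qquad \sum_{j=0}^{d-1}\eta_j\xi_{j+1}=\mathcal H-\frac18\Big(\mathcal M+\sum_k\mathcal N_k\Big)^2 .
\end{align*}
First solve for $\eta_{d-1}$ and $\eta_d$, keeping $\eta_0$ free and setting the other bright $\eta_j$ to zero. This is possible because $d\geq2$, and requires division only by $\xi_d$. So the right side of (\ref{FG}) is a polynomial in $\eta_0$, $1/\xi_d$ and the arguments of $G$, regarded as independent variables. In particular $\chi+\delta\geq0$.

If $\chi+\delta=0$, we may also solve for $\eta_0$ and $\eta_1$, setting the other bright $\eta_j$ to zero. This requires division only by $\xi_1$. The denominator of $G$ then divides both a power of $\xi_d$ and a power of $\xi_1$, so $G$ is a polynomial. Its degree in the $\xi_j$ is $\chi$, which gives the last two statements. \qed
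\end{proof}

By Lemma~\ref{lem2}, $\sigma(X)\in\mathbb F$. Also $\sigma(D_\gamma)$ is $\eta_0^{-\chi}$ times a monomial in the dark $Q_k,P_k$. So Lemma~\ref{lem4} applies to $F=\sigma(R)$. The adjoint $X^\dagger$ is conserved too, and has the opposite values of $\chi$ and $\delta$. Applying the lemma to both gives first $\chi+\delta=0$, and then $\chi=\delta=0$.

The equation $[H,X]=0$ now reads
\begin{align}
[H,R]=-\Big(\sum_k\omega_k\gamma_k\Big)R. \label{ladder}
\end{align}
Let $R_0\in\mathcal A$ with $R_0\neq R$. By (\ref{ladder}) the operators ${\rm ad}_H^k(R-R_0)$ have bounded degree. Lemmas~\ref{lem2} and \ref{lem4} then give $\sigma(R-R_0)\in\mathbb C[\mathcal H,\mathcal M,\mathcal N]$. Hence $\deg(R-R_0)$ is a non-negative integer, and it can be lowered by adding to $R_0$ the same polynomial in $H/8U$, $M$ and the $N_k$. The process terminates, so $R\in\mathcal A$. Finally, (\ref{ladder}) gives $\gamma\in\Lambda$.

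\subsection{The case $d=1$}
Represent $c_j^\dagger$ by $z_j$ and $c_j$ by $\partial/\partial z_j$, acting on functions
\begin{align*}
z_1^M\,\psi(z)\prod_{k=2}^pz_k^{r_k},\qquad z=z_0/z_1 .
\end{align*}
Here $M$, the $r_k$ and $N=M+\sum_kr_k$ denote eigenvalues, which may be complex. The Hamiltonian acts on $\psi$ as
\begin{align}
L=4U\big[z^2\partial_z^2+(\tau z^2+\beta z-\tau)\partial_z-\tau Mz\big]+E_0, \label{L}
\end{align}
where
\begin{align*}
\tau=\frac{g_0}{4U},\qquad \beta=1-N+\frac{\omega_0-\omega_1}{4U},\qquad E_0=UN^2+\omega_1M+\sum_{k=2}^p\omega_kr_k .
\end{align*}

\begin{lemma}\label{lem5}
If neither $M$ nor $M+\beta$ is an integer, then for every $E\in\mathbb C$ no nonzero solution of $L\psi=E\psi$ has a rational logarithmic derivative.
\end{lemma}
\begin{proof}
Suppose that $\varphi=\psi'/\psi$ is rational. It satisfies
\begin{align*}
z^2(\varphi'+\varphi^2)+(\tau z^2+\beta z-\tau)\varphi-\tau Mz=(E-E_0)/4U .
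\end{align*}
Its poles in $\mathbb C\setminus\{0\}$ are simple with residue one. Balancing leading terms at $z=0$ shows that $\varphi$ is either regular there or equal to $\tau z^{-2}+(2-\beta)z^{-1}+O(1)$. At infinity it is $Mz^{-1}+O(z^{-2})$ or $-\tau-(M+\beta)z^{-1}+O(z^{-2})$. By the residue theorem, one of $M$, $M+\beta-2$, $-M-\beta$ and $-M-2$ is an integer. \qed
\end{proof}

Since $p\geq2$, the hypothesis of Lemma~\ref{lem5} holds for generic $(M,r)$. The factor $D_\gamma$ shifts $r$ and multiplies by a generically nonzero scalar. The factor $R$ acts on $\psi$ as a differential operator $\widehat R$ with coefficients polynomial in $z,M,r$. It is not identically zero, because our functions include the Fock basis. Conservation of $X$ means that
\begin{align}
\widetilde L\widehat R=\widehat RL, \label{int}
\end{align}
where a tilde denotes evaluation at $(M+\delta,r+\gamma)$.

Fix generic $(M,r)$. If $\widehat R$ has positive order, its kernel near a regular point is nonzero, finite-dimensional and, by (\ref{int}), invariant under $L$. It therefore contains some $\psi\neq0$ with $L\psi=E\psi$. Divide $\widehat R$ on the right by $L-E$, allowing rational coefficients. The remainder has order at most one and annihilates $\psi$, so it is zero by Lemma~\ref{lem5}. The quotient again satisfies (\ref{int}).

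Repeating this step gives $\widehat R=\rho(z)\pi(L)$, with $\pi$ a polynomial, $\rho$ rational, and $\widetilde L\rho=\rho L$. Comparing the coefficients of $\partial_z$ gives $z\rho'/\rho=u$, where $u=(\chi+\delta)/2$. The remaining terms give
\begin{align*}
4U\big[u(u-1)+u(\tau z+\widetilde\beta-\tau z^{-1})-\tau\delta z\big]+\widetilde E_0-E_0=0 .
\end{align*}
The coefficients of $z^{-1}$, $z$ and $1$ show in turn that $u=0$, $\delta=0$ and $\sum_k\omega_k\gamma_k=0$. Hence $\gamma\in\Lambda$.

Moreover $\rho$ is constant, so $\widehat R$ is a polynomial in $L$ for generic $(M,r)$. Its term of highest order is then $z^{2i}\partial_z^{2i}$, for some $i$, times a polynomial in $M,r$. Subtracting a suitable element of $\mathcal A$ from $R$ lowers the order, and induction gives $R\in\mathcal A$.

\subsection{Counting}
We have established (\ref{comm}). Now take $w_0=-2$ and all other weights zero. The largest monomial of $H$ is $c_0^\dagger c_1$, and that of $M$ is one of the bright $N_j$. The operators $D_\gamma H^iM^j\prod_kN_k^{l_k}$ with $\gamma\in\Lambda$ therefore have distinct exponents $\lambda$, and every nonzero conserved operator has one of these exponents. They span a space of dimension $2+p-d+{\rm rank}\,\Lambda$, which equals $\nu$ by Lemma~\ref{lem1}.

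For $q=1$, condition (\ref{crit}) says that $J$ is an eigenvector of $A$, that is, $d=1$. In that case $\nu=n+{\rm rank}\,\Lambda$. Theorem~\ref{th2} is proved.

\section{Bethe Ansatz solutions}
\label{sec:5}
The additive Bethe Ansatz of \cite{bfil24,fl25,y26} carries over to every integrable star by the standard argument. Fix non-negative integers $M,r_2,\dots,r_p$. The state
\begin{align*}
\prod_{j=1}^M(c_0^\dagger+u_jc_1^\dagger)\prod_{k=2}^p(c_k^\dagger)^{r_k}|0\rangle
\end{align*}
corresponds to $\psi=\prod_j(z+u_j)$. Let the $u_j$ be distinct and nonzero. By (\ref{L}), $L\psi$ has degree at most $M$, so it is a multiple of $\psi$ exactly when it vanishes at each $z=-u_k$. This gives the Bethe Ansatz equations, and evaluation at $z=0$ gives the energy:
\begin{align}
\tau u_k^{-2}+\beta u_k^{-1}-\tau=\sum_{j\neq k}^M\frac{2}{u_j-u_k},\qquad E=E_0-g_0\sum_{j=1}^Mu_j^{-1}. \label{bae}
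\end{align}
For the uniform star these reduce to the formulae of \cite{fl25}.

The solution is complete. In this sector $H$ is a Hermitian tridiagonal matrix with nonzero off-diagonal entries. It has $M+1$ simple eigenvalues, and each eigenvector has nonzero first and last components. The corresponding $\psi$ has degree $M$ and $\psi(0)\neq0$. Its roots are simple, because $z=0$ is the only finite singular point of (\ref{L}).

\section{Discussion}
\label{sec:6}
We have classified the integrable Hamiltonians (\ref{ham}) and found all conserved operators of the stars. Four special cases are of particular interest.

{\it Uniform stars.} Here $d=1$ and all dark energies vanish, so ${\rm rank}\,\Lambda=p-2$. The operators $H$ and $N$ and the $gl(p-1)$ generators of \cite{fl25} generate every conserved operator. Thus $\nu=2p-1$ exactly, and no star with $p$ outer sites has more.

{\it Tilted stars.} If $A$ is diagonal with distinct entries and no entry of $J$ vanishes, then $d=p$. Every conserved operator is a polynomial in $H$ and $N$. For $p=2$ this covers the triple well of \cite{c24,wytlf18,wcfs22} at every nonzero tilt.

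{\it Rotating stars.} Following \cite{y26}, model rotation by adding a current operator to the uniform star, so that $A$ is a nonzero, purely imaginary Hermitian circulant. Then $d=1$, and the dark Fourier modes $f_k$, $k\not\equiv0\pmod p$, have energies that are odd in $k$. For $p=3$ we get $\Lambda=0$. This confirms, for operators of every degree, the loss of superintegrability reported in \cite{y26}. For $p\geq4$ the quartic operator $f_1^\dagger f_{-1}^\dagger f_2f_{-2}$ is conserved and $\Lambda\neq0$. These stars remain superintegrable at every rotation rate.

{\it External potentials.} Let $J$ describe a connected bipartite graph and let $A,B$ be diagonal. Condition (\ref{crit}) requires $A_{jj}-B_{kk}=\mu$ on every edge. A potential therefore preserves integrability exactly when it is constant on each of the two sets of sites.

The results concern polynomial operators on the whole Fock space, and make no assertion about level statistics at fixed $N$. When both $p$ and $q$ exceed one, Theorem~\ref{th1} settles integrability, but we have not determined the full algebra of conserved operators.

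\end{document}
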